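\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{9pt}\bigbreak}
\def\d{\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{A short proof of Erd\H{o}s-Hajnal for graphs with no 5-hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Fox, Scott, Seymour and Spirkl showed that an $n$-vertex graph $G$ with no induced five-cycle has a
clique or stable set of size $2^{\Omega(\sqrt{\log n\log\log n})}$, and four of them later raised this to
$n^{\Omega(1)}$. Both proofs rely on R\"odl's theorem. We give a short, self-contained proof that
$$\max(\alpha(G),\omega(G))\ge n^{1/10},$$
which implies both results.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and $\log$ is the binary logarithm. We write $\alpha(G)$ and $\omega(G)$ for the
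stability number and clique number of $G$, and $\overline{G}$ for its complement. For $X\subseteq V(G)$, we
abbreviate $\alpha(G[X])$ to $\alpha(X)$, and likewise for $\omega$. A graph is {\em $H$-free} if none of its
induced subgraphs is a copy of $H$.

The following is due to Erd\H{o}s and Hajnal~\cite{EH0,EH}.

\begin{thm}\label{EHconj}
{\bf Conjecture: }To each graph $H$ there corresponds $\tau>0$ such that all $n$-vertex $H$-free graphs have a
clique or stable set of size at least $n^\tau$.
\end{thm}

They obtained the weaker bound $2^{\Omega(\sqrt{\log n})}$ for every $H$. When $H$ is the five-cycle $C_5$, the first
improvement was the main theorem of Chudnovsky, Fox, Scott, Seymour and Spirkl~\cite{CFSSS}:

\begin{thm}\label{loglog}
For some constant $c>0$, all $C_5$-free graphs $G$ on $n\ge 2$ vertices satisfy
$$\max(\alpha(G),\omega(G))\ge 2^{c\sqrt{\log n\log\log n}}.$$
\end{thm}

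Two strengthenings have appeared since. Buci\'c, Nguyen, Scott and Seymour~\cite{BNSS} proved the same bound for every
excluded graph $H$; and Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} proved \ref{EHconj} for $H=C_5$.
The latter argument is the simplest route to \ref{loglog} that we know in the literature. It has three parts: a
theorem of R\"odl~\cite{rodl}, used to pass to a sparse set of linear size; a ``comb lemma'' about bipartite graphs,
which strengthens work of Tomon~\cite{tomon} and of Pach and Tomon~\cite{pach}; and a greedy construction of a stable
set. Its exponent depends on the constant in R\"odl's theorem.

We will prove the following from first principles.

\begin{thm}\label{mainthm}
If $G$ is a $C_5$-free graph on $n$ vertices, then $n\le (\alpha(G)\omega(G))^5$.
\end{thm}

This gives $\max(\alpha(G),\omega(G))\ge n^{1/10}$. Since $0\le \log\log n\le \log n$ for $n\ge 2$, we obtain
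\ref{loglog} with $c=1/10$.

Three ideas in the proof are taken from~\cite{CSSS}: working with a minimal counterexample for the product
$\alpha\omega$; the way in which $C_5$ is used, to show that certain private neighbourhoods have no edges between
them; and building a stable set greedily from the neighbourhoods of vertices of maximum degree. The idea of exploiting
$k$ such sets of size $n/k^{O(1)}$, with $k$ not fixed in advance, goes back to~\cite{pach,tomon}.

The simplification comes from two steps that, as far as we know, are new. First, the comb lemma is replaced by a
one-paragraph induction, in which we delete a vertex with few private neighbours (\ref{cover}). Second, the resulting
bound is sharp enough to be useful in dense graphs as well. Applied in both $G$ and $\overline{G}$, it shows that a
minimal counterexample has no vertex of intermediate degree (\ref{gap}), and this makes R\"odl's theorem unnecessary.
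Section 2 contains these two steps, and section 3 the greedy construction.

\section{Critical graphs}

Call $G$ {\em critical} if it is a counterexample to \ref{mainthm} and no proper induced subgraph of $G$ is a
counterexample. A critical graph has at least two vertices, and its complement is critical too, because $C_5$ is
self-complementary. Minimality is used only through the next statement.

\begin{thm}\label{size}
If $G$ is critical with $n$ vertices, then $|X|\le (\alpha(X)/\alpha(G))^5\,n$ for all $X\subseteq V(G)$.
\end{thm}
\Proof
Equality holds if $X=V(G)$. Otherwise $|X|\le (\alpha(X)\omega(X))^5\le \alpha(X)^5\omega(G)^5$, and
$\omega(G)^5<n/\alpha(G)^5$.~\bbox

For disjoint $A,B\subseteq V(G)$, say that a vertex $v$ {\em splits} $(A,B)$ if $v$ is adjacent to every vertex of
$A\setminus\{v\}$ and to no vertex of $B$. We allow $v$ to belong to $A$ or to $B$. If $v$ splits $(A,B)$ in $G$, then
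it splits $(B,A)$ in $\overline{G}$. The next result says that a stable subset of $A$ has hardly more neighbours in $B$
than one of its members has.

\begin{thm}\label{cover}
Let $G$ be critical with $n$ vertices, let $v$ split $(A,B)$, and let $S\subseteq A$ be stable. Suppose that each
vertex of $S$ has at most $xn$ neighbours in $B$, where $x\ge 0$, and let $m$ be the number of vertices of $B$ with a
neighbour in $S$. Then
$$m\le n\sum_{k=1}^{|S|}\min(x,k^{-5}).$$
In particular, $m\le (x+1/24)n$ and $m\le (x+x^{1/5}/12)n$.
\end{thm}
\Proof
We prove the displayed inequality by induction on $k=|S|$; it is trivial for $k=0$. For $a\in S$, let $P(a)$ be the set
of {\em private neighbours} of $a$, that is, the vertices of $B$ whose only neighbour in $S$ is $a$. Deleting $a$ from
$S$ lowers $m$ by $|P(a)|$, and $|P(a)|\le xn$. So it is enough to find $a\in S$ with $|P(a)|\le n/k^5$.

This is clear if $k=1$, so let $k\ge 2$. Then $v\notin S$, since $S$ is stable; and $v$ lies in no set $P(a)$, since it
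has $k$ neighbours in $S$. If $a,a'\in S$ are distinct, and $b\in P(a)$ is adjacent to $b'\in P(a')$, then
$$v\d a\d b\d b'\d a'\d v$$
is an induced five-cycle, which is impossible. Thus the $k$ disjoint sets $P(a)$ have no edges between them, and so
one of them satisfies $\alpha(P(a))\le \alpha(G)/k$. By \ref{size} it has at most $n/k^5$ vertices, and the induction is
complete.

For the last two bounds, the first term of the sum is at most $x$. For $k\ge 2$, the $k$th term is at most $k^{-4}/2$,
and also at most $x^{1/5}(k^{-5})^{4/5}=x^{1/5}k^{-4}$. Both bounds follow, because
$\sum_{k\ge 2}k^{-4}=\pi^4/90-1<1/12$.~\bbox

Write $N[v]$ for the set consisting of $v$ and its neighbours. Here is our substitute for R\"odl's theorem.

\begin{thm}\label{gap}
If $G$ is critical with $n$ vertices, then each vertex $v$ satisfies $|N[v]|<n/8$ or $|N[v]|>7n/8$.
\end{thm}
\Proof
Put $A=N[v]$ and $B=V(G)\setminus A$, so that $v$ splits $(A,B)$. Let $A'$ be the set of vertices of $A$ with more than
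$7n/96$ non-neighbours in $B$.

\bigskip
\noindent(1) {\em $|A'|\le n/32$.}
\bigskip

\noindent
We may suppose that $A'\ne\emptyset$. Let $S$ be a largest stable subset of $A'$, and let $B'$ be the set of vertices of $B$
with no neighbour in $S$. Each vertex of $S$ has fewer than $|B|-7n/96$ neighbours in $B$, so \ref{cover} gives
$$|B'|>7n/96-n/24=n/32.$$
Hence $\alpha(B')>\alpha(G)/2$, by \ref{size}. As there are no edges between $S$ and $B'$, we have
$\alpha(A')=|S|<\alpha(G)/2$, and (1) follows from a second application of \ref{size}.

\bigskip

By (1), at most $7n|A|/96+n|B|/32$ of the pairs in $A\times B$ are nonadjacent. This count used only that $G$ is
critical and $v$ splits $(A,B)$, so it also applies to $(B,A)$ in $\overline{G}$: at most $7n|B|/96+n|A|/32$ of the pairs
are adjacent. Adding, and using $|A|+|B|=n$, we find that
$$|A|\cdot|B|\le \Big(\frac{7}{96}+\frac{1}{32}\Big)n^2=\frac{20}{192}\,n^2<\frac{21}{192}\,n^2=\frac n8\cdot\frac{7n}{8}.$$
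So one of $A,B$ has fewer than $n/8$ vertices, as required.~\bbox

Although we do not need it, the deletion argument of \ref{cover} also proves the general comb
lemma~\cite[2.1]{CSSS}, with a better constant. Let $(A,B)$ be a bipartition of a graph, where each vertex of $B$ has a
neighbour and each vertex of $A$ has at most $\Delta>0$ neighbours. Let $\Gamma>0$ and $0<d<1$, and suppose that every
nonempty $S\subseteq A$ has a member with fewer than $\Gamma|S|^{-1/d}$ private neighbours with respect to $S$. Deleting
such members one at a time, starting from $S=A$, gives
$$|B|\le \sum_{k\ge 1}\min(\Delta,\Gamma k^{-1/d})\le \int_0^\infty \min(\Delta,\Gamma u^{-1/d})\,\mathrm{d}u
=\frac{\Gamma^d\Delta^{1-d}}{1-d}.$$

\section{The proof of \ref{mainthm}}

\Proof
If \ref{mainthm} is false, there is a critical graph $G$, with $n\ge 2$ vertices say. Every vertex has degree at most
$(n-1)/2$ in one of $G,\overline{G}$. So, passing to the complement if necessary, we may assume that the set $L$ of
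vertices $v$ with $|N[v]|\le (n+1)/2$ has $|L|\ge n/2$. Since $(n+1)/2\le 7n/8$, it follows from \ref{gap} that
$|N[v]|<n/8$ for all $v\in L$.

\bigskip
\noindent(1) {\em Every nonempty $X\subseteq L$ satisfies $\displaystyle |X|<\frac{\alpha(X)}{\alpha(G)}\cdot\frac n2$.}
\bigskip

\noindent
We use induction on $|X|$. Choose $v\in X$ such that $A=N[v]\cap X$ is as large as possible, and write $|A|=xn$; thus
$0<x<1/8$. Let $B=X\setminus A$, so that $v$ splits $(A,B)$. Let $S$ be a largest stable subset of $A$, and let $Y$ be
the set of vertices of $B$ with no neighbour in $S$.

By the choice of $v$, each vertex of $S$ has at most $xn$ neighbours in $B$. Hence \ref{cover} gives
$$|X\setminus Y|\le xn+\Big(x+\frac{x^{1/5}}{12}\Big)n=\Big(2x^{4/5}+\frac1{12}\Big)x^{1/5}n.$$
Now $x^{4/5}<1/5$, because $8^4>5^5$; and $2/5+1/12<1/2$. Moreover $x^{1/5}\le |S|/\alpha(G)$, by \ref{size} applied
to $A$. Therefore
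$$|X\setminus Y|<\frac{|S|}{\alpha(G)}\cdot\frac n2.$$
Since $v\notin Y$, we also have $|Y|\le \frac{\alpha(Y)}{\alpha(G)}\cdot\frac n2$, by induction if $Y\neq\emptyset$ and
trivially otherwise. There are no edges between $S$ and $Y$, so $|S|+\alpha(Y)\le \alpha(X)$, and adding the two
inequalities yields (1).

\bigskip

Taking $X=L$ in (1) gives $|L|<n/2$, a contradiction. The proof of \ref{mainthm}, and with it that of \ref{loglog}, is
complete.~\bbox

\end{document}
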